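\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ee}{{\bf e}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}

\title{Equations for Shimura curves of every discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every indefinite rational quaternion division algebra we give closed formulas for linear and quartic equations which define, as a scheme, a disjoint union of smooth Shimura curves. Every congruence Shimura curve of such an algebra is covered by one of these. The models are linear sections of varieties of theta-null values of Abelian surfaces. For surfaces with an automorphism of order three and a polarization of type $(2,2d)$ the section is connected, and we determine its degree and genus. For $d=2$ it is the line found by Bonfanti and van Geemen.
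\end{abstract}

\maketitle

\subsection*{Introduction}
An indefinite quaternion division algebra $B$ over $\QQ$ gives rise to compact curves, the Shimura curves, whose points correspond to Abelian surfaces with multiplication by an order in $B$. These curves have no cusps, so there are no $q$-expansions from which to read off their equations. Models have usually been found one discriminant at a time, for example from Humbert surfaces \cite{HM}, from K3 surfaces \cite{El}, from the Jacobians of the curves \cite{GR} and from Borcherds forms \cite{GY}; see also \cite{LY}.

Bonfanti and van Geemen \cite{BG} start from a family of $(1,d)$-polarized Abelian surfaces with an automorphism of order $j=3$ or $4$, and show that these surfaces have multiplication by $(-j,d)_\QQ$. For $j=3$, $d=2$ they identify the Shimura curve with a line in Barth's threefold $M_{2,4}\subset\PP^5$ (\cite{Ba}). This line is an eigenspace of a projective transformation, and such a use of eigenspaces goes back to \cite{vG}, \cite{GS}. Roulleau \cite{Ro} has since determined the generic endomorphism rings for all symplectic automorphisms of order three, but we know of no projective models for general $d$. In any case, these automorphisms only reach the algebras which contain $\QQ(\sqrt{-3})$ or $\QQ(i)$.

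Here we treat every $B$ and every $d$ for which the curve is compact. We replace the automorphism by a quasi-isogeny which preserves the polarization. It usually has infinite order, but it still imposes linear relations on the theta-null values, and we write these down in Section \ref{eqs}. The main result, Theorem \ref{main}, is that these relations, together with Riemann's quartics, define a smooth curve all of whose components are Shimura curves of $B$. There are no further solutions, and the scheme is reduced. Every congruence Shimura curve of $B$ is covered by one of these components (Corollary \ref{all}).

The proof needs control of all the solutions of Riemann's quartic relations in genus two, including the degenerate ones. In any genus, the theta-null map is an embedding if the type of the polarization is divisible by four (Igusa \cite{Ig}), and its image is open in the scheme defined by the quartics if the type is divisible by eight (Mumford \cite{Mu}). Theorem \ref{riemann} gives both statements for surfaces and every even type, and identifies the other components of the open part. We use two ideas from the work of Carls and Lubicz \cite{CL} and of Faug\`ere, Lubicz and Robert \cite{FLR} on isogenies. One is to cut a solution into blocks which are the coordinates of torsion points. The other is to compare two linear projections of a theta-null point.

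In the last section we return to the automorphism of order three, with the level $(2,2d)$ used in \cite{BG}. The eigenspace then meets the moduli threefold in a single smooth curve, whose degree and genus are given in Theorem \ref{three}. For order four the corresponding statement is false at this level, and true at level $(4,4d)$; see Remark \ref{four}.

We work over $\CC$. Outside the case of the last section we do not count the components of the curves.

\section{Polarized Abelian surfaces with a quasi-isogeny}

\subsection{Lattices and period matrices}
We write $\ee(z)=e^{2\pi iz}$. On the row vectors $w=(w',w'')\in\QQ^2\oplus\QQ^2$ we use the alternating form
$$
E(v,w)\,=\,v'\cdot w''-v''\cdot w'~.
$$
A point $\tau$ of the Siegel space $\HH_2$ identifies $\RR^4$ with $\CC^2$ by $w\mapsto w'\tau+w''$. A lattice $L\subset\QQ^4$ on which $E$ is integral, of type $(d_1,d_2)$, then gives a polarized Abelian surface $A_{\tau,L}=\CC^2/L$. We put $\Pf(L)=d_1d_2$ and denote the dual lattice by $L^\vee$.

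An element $g=\left(\begin{smallmatrix}g_1&g_2\\ g_3&g_4\end{smallmatrix}\right)\in Sp(4,\QQ)$ acts on $\HH_2$ and on $\QQ^4$, and has a factor of automorphy:
$$
g\tau=(g_1\tau+g_2)(g_3\tau+g_4)^{-1},\qquad gw:=w\cdot g^{-1},\qquad J(g,\tau)=\det(g_3\tau+g_4)~.
$$
Let $\HH_g\subset\HH_2$ be its fixed point set. For $\tau\in\HH_g$ the map $g$ is $\CC$-linear, with determinant $J(g,\tau)^{-1}$. It is thus a quasi-isogeny of $A_{\tau,L}$ which preserves the polarization.

\subsection{Admissible triples}\label{adm}
We fix a rational number $t$, with denominator $m$, of one of the following two kinds:
$$
t=0,\quad m=1,\qquad\mbox{or}\qquad t=-2+\frac1m,\quad m\ \mbox{odd},\quad 4m-1\ \mbox{prime}~.
$$
Let $\lambda$ be the root of $\lambda^2-t\lambda+1$ in the upper half plane $\HH_1$. The field $K=\QQ(\lambda)$ is $\QQ(i)$ or $\QQ(\sqrt{1-4m})$. Exactly one prime ramifies in $K$, the primes dividing $m$ split, and $\ZZ_p[\lambda]$ is the maximal order for $p\nmid m$.

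Let $d,N$ be positive integers, with $N$ even and $Nd$ prime to $m$, and let $N_2$ be the largest power of two dividing $N$. We call $(t,d,N)$ {\it admissible} if
$$
B\,:=\,(t^2-4,\,d)_\QQ\quad\mbox{is a division algebra},
$$
and if either $t=-1$ or $N_2\geq 4m$.

Any $g\in Sp(4,\QQ)$ with $g+g^{-1}=t$ makes $\QQ^4$ into a plane over $K$, with $\lambda$ acting as $g$. This plane carries the Hermitian form
$$
h_g(v,w)\,=\,\big(E(v,gw)-\lambda E(v,w)\big)/N~.
$$
We put $\delta_g=-\det h_g$, which is defined up to norms, and $B_g=(t^2-4,\delta_g)_\QQ$. The first part of the next proposition is classical (\cite{Sh}).

\subsection{Proposition}\label{herm}
Let $g\in Sp(4,\QQ)$ satisfy $g+g^{-1}=t$.

(i) If $h_g$ is definite, then $J(g,\tau)\neq1$ for $\tau\in\HH_g$. If $h_g$ is indefinite, then $\HH_g\cong\HH_1$ and $SU(h_g)$ is the group of elements of norm one in $B_g$. In that case $J(g,\tau)=1$ and $B_g\subset\End(A_{\tau,L})_\QQ$ for all $\tau\in\HH_g$.

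(ii) Let $p$ be inert in $K$ and assume that $g$ preserves $L\otimes\ZZ_p$. Then $B_g$ ramifies at $p$ if and only if $v_p(\Pf(L))$ is odd. For indefinite $h_g$, the ramification at the inert primes determines $B_g$.

\ts
A point of $\HH_g$ is a complex structure on $\RR^4$, polarized by $E$, which commutes with $g$. The eigenspaces of $g$ for $\lambda$ and $\bar\lambda$ are orthogonal for $h_g$, and $h_g$ is definite on them, with opposite signs. If $h_g$ is definite, one of them is zero and $J(g,\tau)=\lambda^{\pm2}\neq1$.

Otherwise both are lines, so $J(g,\tau)=1$, and $\HH_g$ is the disc of negative lines. The complex structure has eigenvalues $i,-i$ over $K\otimes\RR$, so it lies in $SU(h_g)(\RR)$. In a basis in which $h_g$ is a multiple of $\diag(1,-\delta_g)$, the group $SU(h_g)$ consists of the matrices
\begin{equation}\label{su}
\begin{pmatrix}a&\delta_g\bar b\\ b&\bar a\end{pmatrix},\qquad a\bar a-\delta_gb\bar b=1~.
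\end{equation}
These commute with $\psi(z_1,z_2)=(\delta_g\bar z_2,\bar z_1)$. Hence $\psi\in\End(A_{\tau,L})_\QQ$, and $K\oplus K\psi\cong B_g$.

For (ii), the duals of $L\otimes\ZZ_p$ for $Nh_g$ and for $E$ coincide, so $v_p(\delta_g)\equiv v_p(\Pf(L))$ mod $2$. The algebra $B_g$ is split at the primes which split in $K$. The product formula determines it at the one ramified prime.
\qed

\subsection{Deformations of a product}\label{family}
Let $S=\diag(N,-Nd)$ and define
$$
k\,=\,\begin{pmatrix}tI&-S\\ S^{-1}&0\end{pmatrix},\qquad
\Lambda\,=\,\ZZ^2\oplus\ZZ^2S,\qquad
\Lambda'\,=\,\Lambda\cap k\Lambda\,=\,m\ZZ^2\oplus\ZZ^2S~.
$$
The lattices $\Lambda$, $\Lambda'$ have types $(N,Nd)$, $(Nm,Nmd)$. We have $k+k^{-1}=t$ and $mk^{\pm1}\Lambda\subset\Lambda$. On the first two standard basis vectors $e_1,e_2$ the form $h_k$ is $\diag(1,-d)$, so $B_k=B$. As $k\tau=tS-S\tau^{-1}S$, the fixed point set is
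$$
\HH_k\,=\,\{\tau\in\HH_2:\quad \tau_{11}-\tau_{22}/d=Nt,\quad\det\tau=-N^2d\,\}~.
$$
It contains $\diag(N\lambda,-Nd\bar\lambda)$, which gives a product of two elliptic curves. For $t=-1$ and $t=0$ the element $k$ has order $j=3$ and $j=4$ respectively. Then $\HH_k$ parametrizes the family $\HH_{j,d}$ of \cite{BG}, with the polarization multiplied by $N$.

The condition $N_2\geq4m$ is used through the following lemma.

\subsection{Lemma}\label{pin}
Assume that $N_2\geq4m$. Let $L$ be a lattice with $L\otimes\ZZ_2=\Lambda\otimes\ZZ_2$. Let $g\in Sp(4,\QQ)$ have a fixed point in $\HH_2$, and assume that $mg^{\pm1}L\subset L$ and that $g\equiv k$ mod $N_2$ on $L\otimes\ZZ_2$. Then $g+g^{-1}=t$.

\ts
The endomorphism $m(g+g^{-1}-t)/N_2$ preserves $L$. Since $g$ lies in a compact group, this endomorphism is semisimple and its eigenvalues have absolute value less than one. They are the roots of a monic integral polynomial, so they are all zero.
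\qed

\section{The level moduli space and Riemann's quartics}

\subsection{Theta-null values}\label{theta}
We recall the transformation theory of theta functions (\cite{Ig}, \cite[Chapters 6, 8]{BL}) in a form which allows us to vary the lattice. Let $\cS$ be the span of the characteristic functions of cosets of lattices in $\QQ^2$. For $\varphi\in\cS$ and $w\in\QQ^4$ put $(\iota\varphi)(y)=\varphi(-y)$ and
$$
(\rho(w)\varphi)(y)=\ee\big(w''\cdot(y-w'/2)\big)\,\varphi(y-w'),\qquad
\theta_\tau(\varphi)=\sum_{y\in\QQ^2}\varphi(y)\,\ee(y\tau\,{}^t\!y/2)~.
$$
Then $\rho(v)\rho(w)=\ee(-E(v,w)/2)\rho(v+w)$. For $g\in Sp(4,\QQ)$ there is an automorphism $\omega(g)$ of $\cS$, unique up to sign and commuting with $\iota$, such that
\begin{equation}\label{weil}
\omega(g)\rho(w)=\rho(gw)\omega(g),\qquad \theta_{g\tau}\circ\omega(g)=J(g,\tau)^{1/2}\,\theta_\tau~.
\end{equation}

We call a lattice $L$ {\it even} if $E(L,L)\subset2\ZZ$. The subspace $V_L\subset\cS$ fixed by $\rho(L)$ then has dimension $\Pf(L)$. The group $T_L=L^\vee/L$ acts on it projectively and irreducibly; we call the multiples of the $\rho(w)$, $w\in L^\vee$, Heisenberg operators. For $0\neq x\in V_L^*$ we let $\Sigma(x)\subset T_L$ be the stabilizer of the line $\CC x$. It is an isotropic subgroup. For an even lattice $L^+\supset L$ we write $\pr:V_L\rightarrow V_{L^+}$ for the average over $L^+/L$.

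Every even lattice is equivalent under $Sp(4,\QQ)$ to a {\it standard} one,
$$
L=\ZZ^2\oplus\ZZ^2D,\qquad D=\diag(d_1,d_2)=2n,\qquad d_1\,|\,d_2~.
$$
In that case $V_L$ has as basis the characteristic functions $\delta_a$ of $aD^{-1}+\ZZ^2$, for $a\in I:=\ZZ^2/\ZZ^2D$. The group $T_L=I\times\hat I$ acts by translations and by multiplication by characters. We write $x_a=x(\delta_a)$.

Let $\Gamma_L$ be the group of those $\gamma$ for which $\omega(\gamma)$ acts on $V_L$ as a scalar $\kappa(\gamma)$. By Schur's lemma,
\begin{equation}\label{level}
\Gamma_L=\{\gamma\in Sp(4,\QQ):\ \gamma w-w\in L,\ \ E(\gamma w,w)\in2\ZZ\quad\forall\,w\in L^\vee\}~.
\end{equation}
For standard $L$ this is the group $G_D(D)_0$ of \cite[8.9]{BL} and \cite{BG}. It acts trivially on $L/d_1L$. So its elements of finite order have order at most two, and it acts freely on $\HH_2$ if $4\,|\,d_1$. We have
\begin{equation}\label{kappa}
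\kappa(\gamma)^2=\pm1,\qquad\mbox{and}\quad\kappa(\gamma)^2=1\quad\mbox{if}\ \ 4\,|\,d_1~.
\end{equation}
Indeed, by enlarging $L$ one reduces to the types $(2,2)$ and $(4,4)$, that is, to Igusa's groups $\Gamma(2,4)$ and $\Gamma(4,8)$. There it is the classical formula $\kappa(g)^2=(-1)^{{\rm tr}(g_4-1)/2}$ for $g\in\Gamma(2)$ (\cite[V.3]{Ig}).

\subsection{Lemma}\label{lift}
Let $L,\tilde L$ be even lattices. Let $j:V_L\rightarrow V_{\tilde L}$ be an isomorphism which commutes with $\iota$ and carries Heisenberg operators to Heisenberg operators. Then $j$ is a multiple of $\omega(g)$, for some $g$ with $gL=\tilde L$.

\ts
The map $j$ induces a symplectic isomorphism $T_L\rightarrow T_{\tilde L}$, so the two lattices have the same type. By Brasch's theorem \cite{Br}, every symplectic automorphism of $T_L$ lifts to one of $L$. So we may assume that $L=\tilde L$ and that $j$ induces the identity on $T_L$. Then $j$ is a Heisenberg operator, and it lies over $T_L[2]$ because it commutes with $\iota$. For standard $L$, the translations of $\tau_{ii}$ by $d_i^2$ multiply $\delta_a$ by $(-1)^{a_i}$. These operators and their Fourier transforms generate $T_L[2]$.
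\qed

\subsection{The type $(2,2)$}\label{two}
Let $L_0=\ZZ^2\oplus2\ZZ^2$, so $V_{L_0}^*=\CC^4=\CC^2\otimes\CC^2$. For given $\tau$ we let $\Theta(w)\in\CC^4$ be the restriction of $\theta_\tau\circ\rho(w)$ to $V_{L_0}$. This makes sense for all $w\in\RR^4$. Up to the exponential of a quadratic form in $w$, it is the vector of second order theta functions at $w'\tau+w''$. In particular it is never zero.

We use the ten symmetric bilinear forms
$$
q(X,Y)=\sum_{\epsilon\in(\ZZ/2)^2}(-1)^{\beta\cdot\epsilon}X_\epsilon Y_{\epsilon+\alpha}\qquad(\alpha,\beta\in\{0,1\}^2,\ \alpha\cdot\beta\ \mbox{even}),
$$
and we write $q(X)=q(X,X)$. Nine of them are tensor products of two of the forms $\xi_0\eta_0\pm\xi_1\eta_1$, $\xi_0\eta_1+\xi_1\eta_0$ on $\CC^2$. The tenth is $q_0=\det\otimes\det$, whose zeroes are the pure tensors. A change of symplectic basis of $L_0$ permutes the ten forms, up to scalars.

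The following facts are classical; see \cite{Ru}, \cite{DG} for (a), and \cite{Ig}, \cite[4.8 and Chapter 10]{BL} for (b) and (c).

(a) The map $\tau\mapsto\Theta(0)$ is an isomorphism from $\HH_2/\Gamma_{L_0}$ onto the complement in $\PP^3$ of the thirty eigenlines of the non-zero elements of $T_{L_0}$.

(b) Let $\cE$ be the stabilizer of $\tau$ in $\Gamma_{L_0}$. If $A_{\tau,L_0}$, polarized by $E/2$, is a Jacobian, then $\cE=\{\pm1\}$, no $q$ vanishes at $\Theta(0)$, and $\Theta$ embeds $A_{\tau,L_0}/\cE$ as a quartic surface. Otherwise $\tau$ is diagonal after a change of basis. Then $\cE=\{\pm1\}^2$, only $q_0$ vanishes at $\Theta(0)$, and $\Theta(w)=\Theta_1(w_1)\otimes\Theta_2(w_2)$, where $\Theta_i$ gives the quotient map of an elliptic curve by $\pm1$.

(c) By the addition formula, the vectors $X_w=\Theta(w)$ satisfy, for all ten forms,
\begin{equation}\label{add}
q(X_{a+b},X_{a-b})\,q(X_0)\,=\,q(X_a)\,q(X_b)~.
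\end{equation}

We say that the points of $\PP^3$ outside the thirty lines have {\it rank} two. After a change of basis, any other point is either $(1,0)\otimes\Theta_2(0)$ or $(1,0)\otimes(1,0)$, and we give it rank one or zero respectively. The stabilizer in $T_{L_0}$ of a point of rank $r$ has order $2^{2-r}$. For a factor $(1,0)$ we define $\Theta_i:\ZZ\rightarrow\CC^2$ to be $(1,0)$ on the even and $(0,1)$ on the odd integers. Thus every point of $\PP^3$ is represented by $\Theta(0)$ for an even map
$$
\Theta:\,\cA\,\longrightarrow\,\CC^4\setminus\{0\},\qquad \cA=\RR^4,\quad \ZZ\times\RR^2\quad\mbox{or}\quad\ZZ^2,
$$
which satisfies (\ref{add}).

\subsection{Proposition}\label{inj}
For every even lattice $L$, the map $\tau\mapsto\theta_\tau|V_L$ induces an injection $\HH_2/\Gamma_L\rightarrow\PP(V_L^*)$, and $\Sigma(\theta_\tau|V_L)=0$.

\ts
We take $L$ standard, so $L\subset L_0$. Assume that $\tau$ and $\tau'$ have the same image. By (a), $\tau=\gamma\tau'$ with $\gamma\in\Gamma_{L_0}$. Thus $\theta_\tau\circ\omega(\gamma)=c\,\theta_\tau$ on $V_L$, where $c$ is the scalar by which $\omega(\gamma)$ acts on $V_{L_0}$. Restricting to $\rho(w)V_{L_0}$ we find
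$$
\Theta(\gamma w)=\Theta(w)\qquad(w\in L^\vee)~.
$$
By (b), $\gamma w\equiv\pm w$ mod $L_0$, with one sign for each factor in the case of a product. A group is not the union of two proper subgroups, so the signs can be taken independent of $w$. After multiplying $\gamma$ on the left by an element of $\cE$ we get $\gamma w\equiv w$ mod $L_0$. Then $\rho(\gamma w)$ and $\rho(w)$ are proportional on $V_{L_0}$, and the displayed equality shows that they agree there. Hence $\omega(\gamma)=c$ on $\sum_w\rho(w)V_{L_0}=V_L$, so $\gamma\in\Gamma_L$.

If $w\in L^\vee$ stabilizes $\theta_\tau|V_L$, then $\Theta(w)$ is proportional to $\Theta(0)$, so $w\in L_0$. In the same way $w$ lies in $\ZZ^2n^{-1}\oplus\ZZ^2D$, which also has type $(2,2)$. These two lattices intersect in $L$.
\qed

\subsection{Riemann's quartics}\label{quartics}
For standard $L$ we define $R_L\subset\PP(V_L^*)$ as the subscheme given by the equations $x_{-a}=x_a$ and by the $2\times2$ minors of the sixteen matrices
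\begin{equation}\label{minors}
\Big(\sum_{\epsilon\in\{0,1\}^2}(-1)^{\beta\cdot\epsilon}\,x_{u+v+\epsilon n}\,x_{u-v+\epsilon n}\Big)_{u,v\,\in\,\alpha/2+\ZZ^2}\qquad(\alpha,\beta\in\{0,1\}^2)~.
\end{equation}
It suffices to take $u,v$ modulo $\ZZ^2n$. These are Riemann's relations, and the points $\theta_\tau|V_L$ satisfy them (\cite{Mu}, \cite[Theorem 2]{FLR}).

The scheme has an intrinsic description. The operators $\rho(w)\otimes\rho(w)$ and the operators $\rho(w)\otimes\rho(-w)$, with $w\in L^\vee$, give two commuting actions on $V_L^*\otimes V_L^*$, which agree on $T_L[2]$. The matrices (\ref{minors}) are the components of $x\otimes x$ in the sixteen eigenspaces of $T_L[2]$. The first action is on the index $u$ and the second on the index $v$. Each is irreducible, as it contains all translations and its characters separate the classes modulo $\ZZ^2n$. So each eigenspace is intrinsically a tensor product $W_+\otimes W_-$, and we impose that the components of $x\otimes x$ are pure tensors.

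It follows that $R_L$ is defined for every even $L$, and that $\omega(g)$ identifies $R_{gL}$ with $R_L$. If $L^+\supset L$ is even and has odd index, then $V_{L^+}^*\otimes V_{L^+}^*$ is the subspace fixed by $L^+$ under both actions. Its eigenspaces are the $W_+^{L^+}\otimes W_-^{L^+}$. Hence $x\mapsto x\circ\pr$ maps $R_{L^+}$ into $R_L$.

For standard $L$ and $x\in R_L$ we consider the blocks
$$
X_a\,:=\,(x_{a+\epsilon n})_\epsilon\,\in\,\CC^4\qquad(a\in\ZZ^2),
$$
so $X_0=x|V_{L_0}$ and $X_{-a}=X_a$. Taking $u=a+\alpha n/2$, $v=b-\alpha n/2$, we see that
\begin{equation}\label{rankone}
\mbox{rank}\,\big(q(X_{a+b},X_{a-b})\big)_{a,b\in\ZZ^2}\,\leq\,1
\end{equation}
for each of the ten forms. In particular the $X_a$ satisfy (\ref{add}). The case $b=a$ reads
\begin{equation}\label{dup}
q(X_{2a},X_0)\,q(X_0)\,=\,q(X_a)^2~.
\end{equation}
The ten forms have no common zero, so $X_0\neq0$. We define the {\it rank} of $x$ as that of $X_0$. We scale $x$ so that $X_0=\Theta(0)$, with $\Theta:\cA\rightarrow\CC^4$ as in Section \ref{two}.

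\subsection{Lemma}\label{blocks}
Let $x\in R_L$. Then $G=\{a\in\ZZ^2:X_a\neq0\}$ is a subgroup containing $\ZZ^2n$. There are a homomorphism $f:G\rightarrow\cA$ and a quadratic form $Q:G\rightarrow\CC$ such that
$$
X_a\,=\,\ee(Q(a))\,\Theta(f(a))\qquad(a\in G)~.
$$

\ts
We first show that every $X_a$ lies on the cone $\CC\cdot\Theta(\cA)$. In the Jacobian case, consider the tuples $(s_q)$ with $\sum s_q\,q(\,\cdot\,,X_0)=0$. They form a space of dimension six. By (\ref{dup}), the quartic
$$
F(X)\,=\,\sum_q s_q\,q(X)^2/q(X_0)
$$
vanishes at all $X_a$ and on the Kummer surface. The ten squares $q^2$ span the five dimensional space of Heisenberg invariant quartics, so they satisfy only five linear relations. Thus some $F$ is non-zero, and it is the equation of the Kummer surface.

In the other cases (\ref{dup}) gives $q_0(X_a)=0$, so $X_a$ is a pure tensor. If a factor of $X_0$ is $(1,0)$, then (\ref{dup}) also shows that the corresponding factor $\xi$ of a non-zero $X_a$ has $\xi_0\xi_1=0$. This proves the claim.

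Now let $X_a,X_b$ be non-zero multiples of $\Theta(v),\Theta(w)$. By (\ref{add}) there is a constant $c\neq0$ with
$$
q(X_{a+b},X_{a-b})\,=\,c\,q(\Theta(v+w),\Theta(v-w))\qquad\mbox{whenever}\quad q(X_0)\neq0~.
$$
In the Jacobian case this determines the product $X_{a+b}X_{a-b}\in\mbox{Sym}^2\CC^4$. In the other cases, the three forms on an elliptic factor determine an unordered pair of points of $\PP^1$. On a factor $(1,0)$, the two forms $\xi_0\eta_0\pm\xi_1\eta_1$ force both vectors to be multiples of $\Theta_i(v_i+w_i)$. In all cases we conclude that $X_{a\pm b}\neq0$ and that $X_{a+b}$ is determined by $X_a,X_b,X_{a-b}$. Moreover $X_{a+b}$ is a multiple of $\Theta(v+w)$, after changing the sign of $w$ or of its components if necessary.

So $G$ is a subgroup, and it contains $\ZZ^2n$ because $X_0\neq0$. Let $a_1,a_2$ be a basis of $G$. We can choose $f$ and $Q$ such that the formula holds at $0,a_1,a_2,a_1+a_2$. Both sides are even and satisfy (\ref{add}). Hence if the formula holds at $a,b,a-b$, then it holds at $a+b$. With $b=\pm a_1$ we obtain it on $\ZZ a_1$ and $a_2+\ZZ a_1$, and with $b=\pm a_2$ on all of $G$.
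\qed

\subsection{Lemma}\label{stab}
Let $x\in R_L$ have rank $r$.

(i) The group $\Sigma(x)[2]$ has order $2^{2-r}$. In particular, the rank does not depend on how $L$ is put in standard form.

(ii) If $r=0$, then $\Sigma(x)$ is maximal isotropic, of order $\Pf(L)$.

(iii) If $r=1$ and $4\,|\,d_1$, then $\Sigma(x)$ contains an element of order four.

\ts
Put $(U_{\alpha\beta}X)_\epsilon=(-1)^{\beta\cdot\epsilon}X_{\epsilon+\alpha}$. The element $(b+\alpha n,\chi)\in T_L$ acts on the blocks by
\begin{equation}\label{act}
X_a\,\longmapsto\,\chi(a)\,U_{\alpha\beta}X_{a+b},\qquad\mbox{where}\quad\chi(\epsilon n)=(-1)^{\beta\cdot\epsilon}~.
\end{equation}
Conversely, assume that a substitution of this shape, with any character $\chi$ of $\ZZ^2$ and any $\beta$, multiplies $(X_a)$ by a constant. Comparing $a=0$ with $a=\epsilon n$ shows that $\chi(\epsilon n)=(-1)^{\beta\cdot\epsilon}$. So the substitution comes from an element of $\Sigma(x)$.

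Let $\Sigma_0\subset T_{L_0}$ be the stabilizer of $X_0$, of order $2^{2-r}$. By Lemma \ref{blocks}, each $X_a$ with $a\in G$ is an eigenvector of $\Sigma_0$. Its eigenvalues, divided by those of $X_0$, define a homomorphism $\nu:G\rightarrow\hat\Sigma_0$. If $2a\in G$ and $\nu(2a)=1$, then $q(X_{2a},X_0)q(X_0)\neq0$ for some $q$, and so $a\in G$ by (\ref{dup}). Thus $a\mapsto\nu(2a)$ embeds $C:=(\ZZ^2/G)[2]$ in $\hat\Sigma_0$. In particular $G$ has odd index if $r=2$.

An element $(\alpha n,\chi)\in\Sigma(x)[2]$ gives an element $U=U_{\alpha\beta}\in\Sigma_0$, with $\nu(b)(U)=\chi(b)$ for $b\in G$. As $\chi^2=1$, the image of $C$ annihilates $U$. So there are at most $|\Sigma_0|/|C|$ possibilities for $U$, and for each of them at most $|C|$ possibilities for $\chi$. Hence $|\Sigma(x)[2]|\leq2^{2-r}$.

Let $r=1$, let $U_{\alpha\beta}$ generate $\Sigma_0$, and extend $\nu:G\rightarrow\{\pm1\}$ to a character $\chi$ of $\ZZ^2$. Then (\ref{act}), with $b=0$, gives an element $(\alpha n,\chi)\in\Sigma(x)$. Its order is even because $(\alpha,\beta)\neq0$. This proves (i) for $r=1$.

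Let $r=0$ and $b\in G$. By Lemma \ref{blocks} there are four operators $U_{\alpha\beta}$ such that, for $a\in G$, the vector $U_{\alpha\beta}X_{a+b}$ is $X_a$ times a constant times a character of $G$. Each such character has $[\ZZ^2:G]$ extensions. Letting $b$ run over representatives of $G/\ZZ^2n$, we get $4[\ZZ^2:\ZZ^2n]=\Pf(L)$ elements of $\Sigma(x)$. This proves (ii). Since $T_L/\Sigma(x)$ is then dual to $\Sigma(x)$ and $|T_L[2]|=16$, we also get (i).

For (iii) we use $SL(2,\ZZ)^2$ to move the element of order two of $\Sigma(x)$ into $\hat I$. By (i) the rank is unchanged. As $n$ is even, this character is trivial on $\ZZ^2n$, and hence on $G$ by (\ref{act}). So $C\neq0$, and $\nu(2a)=-1$ for some $a$. The extension $\chi$ of $\nu$ then has order divisible by four.
\qed

\subsection{Theorem}\label{riemann}
Let $L$ be an even lattice and let $R_L^\circ\subset R_L$ be the open subscheme of points of rank two. Then $R_L^\circ$ is smooth, and the maps $\tau\mapsto\theta_\tau\circ\pr$ give an isomorphism
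$$
\coprod_{L^+}\ \HH_2/\Gamma_{L^+}\,\stackrel{\cong}{\longrightarrow}\,R_L^\circ~,
$$
where $L^+$ runs over the even lattices which contain $L$ with odd index. On the component given by $L^+$ one has $\Sigma(x)=L^+/L$.

\ts
The stabilizer of $\theta_\tau\circ\pr$ is isotropic and contains $L^+/L$, so it equals $L^+/L$ by Proposition \ref{inj}. By Section \ref{quartics} and Lemma \ref{stab} the map takes values in $R_L^\circ$, and by Proposition \ref{inj} it is injective.

{\it Surjectivity.} Let $L$ be standard, let $x\in R_L^\circ$, and take $\tau,G,f,Q$ from Lemma \ref{blocks}. For $s\in\ZZ^2$ we have $X_{sn}=\Theta(s/2,0)$, so $f(sn)\in(s/2,0)+L_0$ by (b). In particular $f(G)\subset\QQ^4$. For $a\in G$ put
$$
j_a\,=\,\ee(Q(a))\,\rho(f(a)):\ V_{L_0}\,\longrightarrow\,\cS,\qquad\mbox{so}\quad X_a=\theta_\tau\circ j_a~.
$$
The maps $j_{a+sn}$ and $j_a\circ\rho(s/2,0)$ are proportional and have the same non-zero composition with $\theta_\tau$, so they are equal. We can therefore define $j:V_L\rightarrow\cS$ by $j(\delta_a)=j_a(\delta_0)$ for $a\in G$, and $j(\delta_a)=0$ otherwise. Then $x=\theta_\tau\circ j$ and $j\iota=\iota j$.

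The lattice $P=f(G)+\ZZ^4$ contains $L_0^\vee$, so $P^\vee$ is even. The $\rho(v)\delta_0$, for $v\in P/\ZZ^4$, form a basis of $V_{P^\vee}$, so this space is the image of $j$. Let $v\in P$, $b\in G$ with $v-f(b)\in\ZZ^4$. The commutation rule gives
$$
\rho(v)\,j(\delta_a)\,=\,c\,\chi(a)\,j(\delta_{a+b})\qquad(a\in G),
$$
with a constant $c$ and a character $\chi$ of $G/\ZZ^2D$. Each of the $[\ZZ^2:G]$ extensions of $\chi$ to $I$ gives a Heisenberg operator $U$ with $\rho(v)j=jU$.

Taking $v=0$ we obtain $\Pf(L)/[P:\ZZ^4]$ elements of $T_L$ which preserve $j$ up to a scalar. The group $L^+/L$ of all such elements lies in $\Sigma(x)$. So it has odd order, and $L^+$ is even. The scalars define a character of $L^+/L$, which equals its inverse because $j\iota=\iota j$, and is thus trivial. Hence $j=j\circ\pr$. As $\dim V_{L^+}\leq[P:\ZZ^4]=\dim V_{P^\vee}$, the map $j:V_{L^+}\rightarrow V_{P^\vee}$ is an isomorphism. By Lemma \ref{lift} it is a multiple of some $\omega(g)$, and so $x$ is a multiple of $\theta_{g^{-1}\tau}\circ\pr$.

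{\it Smoothness.} By (b), the stabilizers in $\Gamma_{L^+}$ act on $\HH_2$ trivially or through a reflection, so $\HH_2/\Gamma_{L^+}\cong\HH_2/\Gamma_{P^\vee}$ is a smooth threefold. It injects into $R_L$ by $\tau\mapsto\theta_\tau\circ j$. It now suffices to show that the differential of this map is onto the Zariski tangent space. Let $(\dot X_a)$ be a tangent vector at $x$ to the affine cone over $R_L$. We may modify it by multiples of $x$ and by vectors in the image, and we must reduce it to zero.

We first arrange that $\dot X_0=0$. In the Jacobian case this is possible by (a). Then $\dot X_a$ is tangent to the quartic $F=0$, by (\ref{dup}).

In the product case we take $\tau$ diagonal and write $f=(f_1,f_2)$. Assume that for some $a\in G$ neither $f_i(a)$ is a two-torsion point of its elliptic curve. Then $q_0(X_{2a},X_0)$ and $q_0(X_a,\partial X_a/\partial\tau_{12})$ are non-zero. So we can arrange that $q_0(X_a,\dot X_a)=0$. Differentiating the minor
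$$
q_0(X_{2a},X_0)\,q_0(X_b)\,=\,q_0(X_a)\,q_0(X_{b+a},X_{b-a})
$$
of (\ref{rankone}) shows that every $\dot X_b$ is then tangent to the quadric $q_0=0$. Using $x$ and the derivatives in $\tau_{11},\tau_{22}$, which preserve this property, we make $\dot X_0=0$. If there is no such $a$, then one of the $f_i$, say $f_1$, takes only two-torsion values. All functions in $V_{P^\vee}$ are then even in $y_1$, so the reflection lies in $\Gamma_{P^\vee}$. Thus $\HH_2/\Gamma_{P^\vee}\rightarrow\PP^3$ is a local isomorphism by (a), and again we can make $\dot X_0=0$.

We claim that now all $\dot X_a$ vanish. Notice that for $b\in G$ the linear forms $q(\,\cdot\,,X_b)$ with $q(X_0)\neq0$ span the dual of $\CC^4$. If $a\notin G$, then, as $G$ has odd index, we can write $a=b+c$ with $b-c\in G$ and $b,c\notin G$. The derivative of (\ref{add}) gives $q(\dot X_a,X_{b-c})q(X_0)=0$, so $\dot X_a=0$.

Let $a\in G$. The derivative of (\ref{add}) is a linear recursion which determines all $\dot X_{la}$, $l\geq0$, from $\dot X_0=0$ and $\dot X_a$. We exhibit its solutions. For $z\in\CC^2$ and small $\zeta,\eta$ the vectors
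$$
Y_l:\ \varphi\,\longmapsto\,\ee(l^2\zeta)\sum_y(j_{la}\varphi)(y)\;\ee\big(y\tau\,{}^t\!y/2+\eta y_1y_2+l\,y\cdot z\big)\qquad(\varphi\in V_{L_0})
$$
satisfy (\ref{add}), by (c). If $f(a)$ is a two-torsion point, they are even in $z$. If, in the product case, $f_i(a)$ is a two-torsion point, they are invariant under $(z_i,\eta)\mapsto(-z_i,-\eta)$. Consider their Taylor coefficients at the following monomials:
$$
\begin{array}{ll}
\mbox{no two-torsion condition holds:}&\zeta,\ z_1,\ z_2,\\
\mbox{Jacobian, $f(a)$ two-torsion:}&\zeta,\ z_1^2,\ z_1z_2,\ z_2^2,\\
\mbox{product, only $f_1(a)$ two-torsion (and symmetrically):}&\zeta,\ z_2,\ z_1^2,\ z_1\eta,\\
\mbox{product, both $f_i(a)$ two-torsion:}&\zeta,\ z_1^2,\ z_2^2,\ z_1z_2\eta.
\end{array}
$$
None of these is a product of two non-constant invariant monomials. So each coefficient is a solution of the linear recursion, and it vanishes for $l=0$.

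For $l=1$ the coefficients in the first row span the tangent space to the cone $\CC\cdot\Theta(\cA)$, which contains $\dot X_a$. In the other rows they span $\CC^4$. For the second row this holds because the Kummer surface is embedded at its nodes. For the last two, they are the tensor products of $\Theta_i$ and its first derivative, or its second derivative at a two-torsion point. Hence $(\dot X_{la})$ is a linear combination of these solutions.

For $l\equiv1$ mod $d_2$ we have $j_{la}=j_a$. So on this progression each of the solutions is a polynomial in $l$ without constant term. But $\dot X_{la}=\dot X_a$ for such $l$, and therefore $\dot X_a=0$.
\qed

\section{Projective models of Shimura curves}

\subsection{The equations}\label{eqs}
Let $(t,d,N)$ be admissible. We take homogeneous coordinates $x_a$, with $a=(a_1,a_2)\in\ZZ/Nm\times\ZZ/Nmd$. Let $\PP(W)$ be the linear space defined by $x_{-a}=x_a$ and by
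\begin{equation}\label{linear}
N\sqrt d\,\sum_{a\equiv b}x_a\;=\;\sum_a\,\ee\!\left(\frac{2(da_1b_1-a_2b_2)-t(da_1^2-a_2^2)}{2Nd}\right)x_a
\end{equation}
for all $b\in\ZZ/N\times\ZZ/Nd$. Let $Z\subset\PP(W)$ be the subscheme defined by the $2\times2$ minors of the matrices (\ref{minors}), with $n=\diag(Nm/2,Nmd/2)$.

We regard $x_a$ as the value of $x\in V_{\Lambda'}^*$ on the characteristic function of $(a_1/N,a_2/Nd)+m\ZZ^2$. A dilation by $m$ makes these the standard coordinates, so $Z=R_{\Lambda'}\cap\PP(W)$. Let $M$ be the closure of the image of the theta-null map $\tau\mapsto\theta_\tau|V_{\Lambda'}$, and define, as a scheme,
$$
X\,:=\,M\cap\PP(W)~.
$$
For $(t,d,N)=(-1,2,2)$ the threefold $M$ is Barth's $M_{2,4}$.

The operator $\omega(k)$ is a Fourier transform followed by multiplication by a Gaussian. By Poisson summation, it maps the characteristic function of $l+\ZZ^2$, for $l\in\ZZ^2S^{-1}$, to the function
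$$
y\,\longmapsto\,(N\sqrt d)^{-1}\,\ee\big(yS\,{}^t l-t\,yS\,{}^t\!y/2\big)\qquad\mbox{supported on}\ \ \ZZ^2S^{-1}~.
$$
Here the root in (\ref{weil}) is $\det(\tau/i)^{1/2}/(N\sqrt d)$. The spaces $V_\Lambda$ and $\omega(k)V_\Lambda=V_{k\Lambda}$ both lie in $V_{\Lambda'}$, and (\ref{linear}) says that
\begin{equation}\label{inv}
x\circ\omega(k)\,=\,x\qquad\mbox{on}\ \ V_\Lambda~.
\end{equation}
The root equals $1$ at $\diag(N\lambda,-Nd\bar\lambda)$, and hence on all of $\HH_k$. So the image of $\HH_k$ lies in $X$.

\subsection{Theorem}\label{main}
Let $(t,d,N)$ be admissible and let $B^1$ be the group of elements of norm one in $B=(t^2-4,d)_\QQ$.

(i) The scheme $Z$ is a smooth projective curve. Each connected component is a Shimura curve $\HH_1/\Gamma$ which parametrizes Abelian surfaces with quaternionic multiplication by an order in $B$. The group $\Gamma$ contains a congruence subgroup of $B^1$ with index at most two, and with index one if $4\,|\,N$.

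(ii) The linear section $X$ is a union of components of $Z$, one of which is the image of $\HH_k$. If $N$ is a power of two and the odd part of $d$ is a product of distinct primes which are inert in $K$, then $X=Z$.

(iii) If $4\,|\,N$, then for each component of $X$ the group $\Gamma$ lies in the principal congruence subgroup of level $N$ of a maximal order of $B$.

\ts
Let $x\in Z$ and let $x'=x|V_\Lambda$. We identify $T_\Lambda$ and $T_{k\Lambda}$ with the prime-to-$m$ part of $T_{\Lambda'}$, on which $k$ acts. Let $\Sigma\subset T_\Lambda$ be the prime-to-$m$ part of $\Sigma(x)$.

{\it Step 1: $x$ has rank two.} Let $D=\diag(N,Nd)$. The symplectic map $w\mapsto(-w''D^{-1},w'D)$ puts both $\Lambda'$ and $\Lambda$ in standard form. In the new coordinates $x'_a=x_{ma}$. So the relations (\ref{minors}) for $x'$ are among those for $x$, and $x,x'$ have the same block $X_0$. Thus $x'$ is a point of $R_\Lambda$ with the same rank $r$ as $x$. By (\ref{inv}), the group $\Sigma(x')$ contains both $\Sigma$ and $k^{-1}\Sigma$.

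If $r=0$, then $\Sigma$ is maximal isotropic by Lemma \ref{stab}, so $k\Sigma=\Sigma$. For an inert prime $p$, the $p$-part of $\Sigma$ is then a $\ZZ_p[\lambda]$-module, so $|\Sigma|=N^2d$ has even valuation at $p$. By Proposition \ref{herm} the algebra $B$ is split, which is excluded.

If $r=1$, then the $2$-part of $\Sigma(x')$ is cyclic. So the $2$-parts of $\Sigma$ and $k^{-1}\Sigma$, which have the same order, coincide. By Lemma \ref{stab} this cyclic group is non-trivial, and its order is at least four if $t=0$. But $z^2-tz+1$ has no root modulo $2$ if $t\neq0$, and no root modulo $4$ if $t=0$. Hence $r=2$.

By Theorem \ref{riemann} we may now write $x=\theta_\tau\circ\pr$, where $\pr$ is the average over an even lattice $L'$ with $L'/\Lambda'=\Sigma(x)$ of odd order.

{\it Step 2: $k\Sigma=\Sigma$ and $\Sigma(x)=\Sigma$.} Consider the even lattices
$$
L\,=\,L'+(\Lambda\cap L'^\vee),\qquad \tilde L\,=\,L'+(k\Lambda\cap L'^\vee)~.
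$$
They equal $L'$ at the primes not dividing $m$. At the primes dividing $m$ they are self-dual, because $\Lambda$ and $k\Lambda$ are. So $T_L=T_{\tilde L}=\Sigma^\perp/\Sigma$.

The maps $\pr:V_\Lambda\rightarrow V_L$ and $\pr:V_{k\Lambda}\rightarrow V_{\tilde L}$ commute with the Heisenberg operators of $\Sigma^\perp$. They are non-zero because $x'\neq0$. By irreducibility and a dimension count, they identify $V_L$ and $V_{\tilde L}$ with the $\Sigma$-coinvariants of $V_\Lambda$ and $V_{k\Lambda}$. By Proposition \ref{inj}, the restrictions of $x$ to $V_\Lambda$ and to $V_{k\Lambda}$ therefore both have stabilizer $\Sigma$. Now (\ref{inv}) gives $k\Sigma=\Sigma$. This completes the step if $m=1$.

Let $m>1$. The map $\omega(k)$ induces an isomorphism $j:V_L\rightarrow V_{\tilde L}$ with $\theta_\tau\circ j=\theta_\tau$. By Lemma \ref{lift}, $j$ is a multiple of $\omega(g)$, where $gL=\tilde L$ and $g$ induces $k$ on $\Sigma^\perp/\Sigma$. By Proposition \ref{inj} we may multiply $g$ on the right by an element of $\Gamma_L$ so that $g\tau=\tau$. At the primes dividing $m$, both $L$ and $\tilde L$ lie between $\Lambda'$ and $\Lambda'^\vee=m^{-1}\Lambda'$. Hence $mg^{\pm1}L\subset L$, and Lemma \ref{pin} gives $g+g^{-1}=t$.

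Thus for $p\,|\,m$ the map $g$ has a double eigenvalue of valuation $-v_p(m)$, and $\wedge^2g$ has an eigenvalue of valuation $-2v_p(m)$. Let $i=[gL:L\cap gL]$. By the theorem on elementary divisors, $i\cdot\wedge^2g$ preserves $\wedge^2L$. So $m^2$ divides $i$. On the other hand $i\leq[\tilde L:L']=m^2/[\Sigma(x):\Sigma]$, and therefore $\Sigma(x)=\Sigma$.

It follows that $\tilde L=kL$. On the component $\HH_2/\Gamma_{L'}$ of $R_{\Lambda'}^\circ$, the scheme $Z$ is thus defined by
\begin{equation}\label{inv2}
\theta_\tau\circ\omega(k)\,=\,\theta_\tau\qquad\mbox{on}\ \ V_L~.
\end{equation}

{\it Step 3: the local structure.} Let $\tau_0$ satisfy (\ref{inv2}). By (\ref{weil}) and Proposition \ref{inj}, it is fixed by some $g=k\gamma$ with $\gamma\in\Gamma_L$. For any such $g$, comparing (\ref{weil}) with (\ref{inv2}) gives
$$
J(g,\tau_0)\,=\,\kappa(\gamma)^2~.
$$

Assume first that $4\,|\,N$, so that $N_2\geq4m$. Then $g+g^{-1}=t$ by Lemma \ref{pin}, and $J(g,\tau_0)=1$ by (\ref{kappa}). So $h_g$ is indefinite and $\HH_g$ is a curve. With a suitable choice of the root, (\ref{inv2}) reads
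$$
J(g,g^{-1}\tau)^{1/2}\,\theta_{g^{-1}\tau}\,=\,\theta_\tau\qquad\mbox{on}\ \ V_L~.
$$
These equations hold on all of $\HH_g$, where the root is constant. Their ideal contains the equations which express that $\theta_{g^{-1}\tau}$ and $\theta_\tau$ are proportional on $V_L$. By Theorem \ref{riemann} the map $\HH_2\rightarrow\PP(V_L^*)$ is an immersion, so near $\tau_0$ the latter equations define the fixed point scheme of $g$. This scheme is the reduced curve $\HH_g$, because $g$ is linear in the bounded model of $\HH_2$ centred at $\tau_0$. Hence near $x$ the scheme $Z$ is isomorphic to $\HH_g$.

In the remaining case $t=-1$, so $k$ has order three and normalizes $\Gamma_L$. Then $g^3\in\Gamma_L$ has finite order, so $g^6=1$. We replace $g$ by $g^4\in k\Gamma_L$, which has order three. Now $J(g,\tau_0)=\pm1$ is a cube root of unity, so it is $1$. The eigenvalues of $g$ on $\CC^2$ are thus $\lambda,\bar\lambda$. So again $g+g^{-1}=t$, the form $h_g$ is indefinite, and (\ref{inv2}) holds on $\HH_g$. Moreover $\PP(W)$ is an eigenspace of the transformation $\omega(k)$, which has finite order and preserves $R_\Lambda^\circ$. So $Z$ is open in the fixed point scheme of a finite group acting on a smooth variety, and is therefore smooth.

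In both cases $Z$ is smooth, and it is the union of the images of countably many curves $\HH_g$. So it is a curve. As $g$ and $k$ both preserve $L\otimes\ZZ_p$ for $p\nmid m$, Proposition \ref{herm} shows that $B_g\cong B$.

{\it Step 4: the components.} Let $\gamma\in\Gamma_{L'}$, and assume that $\tau$ and $\gamma\tau$ lie in $\HH_g$. Since $\Gamma_{L'}\subset\Gamma_L\cap\Gamma_{gL}$, the element $c=g^{-1}\gamma^{-1}g\gamma$ lies in the stabilizer of $\tau$ in $\Gamma_L$. If $4\,|\,N$ this gives $c=1$. Otherwise this stabilizer has order at most two, or has order four and contains $-1$. In either case the element $g$ of order three centralizes it, so $c=(gc)^3=1$.

Hence $\HH_g/\Gamma$ injects into $Z$, where $\Gamma=U(h_g)\cap\Gamma_{L'}$. This quotient is compact because $B$ is a division algebra, so it maps isomorphically onto a component. For $\gamma\in\Gamma$, the determinant over $K$ is a root of unity congruent to $1$ modulo $N_2$. So it is $\pm1$, and it is $1$ if $4\,|\,N$. This proves (i).

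By Theorem \ref{riemann}, $M\cap R_{\Lambda'}^\circ$ is the open and closed subscheme on which $\Sigma(x)=0$. So $X$ is open and closed in $Z$. Under the hypothesis in (ii), the odd part of $T_\Lambda$ is a product of fields with $p^2$ elements, for distinct primes $p$, each generated by $k$. It has no non-zero isotropic subgroup which is stable under $k$, so $X=Z$ by Step 2.

Finally, on $X$ we have $L'=\Lambda'$. For $\gamma\in\Gamma\subset B^1$, the element $(\gamma-1)/N$ then lies in the order of $B$ which preserves $\Lambda'$. This gives (iii).
\qed

\subsection{Corollary}\label{all}
Let $B$ be any indefinite quaternion division algebra over $\QQ$, and let $d$ be its discriminant.

(i) There is an admissible triple $(t,d,N)$ with algebra $B$ for which $X=Z$.

(ii) For every congruence subgroup $\Gamma_0\subset B^1$ there is an admissible triple $(t,d,N)$ such that each component of $X$ is a finite cover of $\HH_1/\Gamma_0$.

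\ts
Let $\Gamma_0$ contain the principal congruence subgroup of level $l$ of a maximal order. By Dirichlet's theorem there is a prime $\ell\equiv3$ mod $8$ such that $-\ell$ is a non-residue modulo each odd prime dividing $dl$. Put $m=(\ell+1)/4$ and $t=-2+1/m$. The primes dividing $2dl$ are inert in $K=\QQ(\sqrt{-\ell})$, so they do not divide $m$. By Proposition \ref{herm} we have $(t^2-4,d)_\QQ\cong B$.

Choose $s$ with $2^s\geq4m$. For (i) take $N=2^s$. For (ii) take $N=2^sl$ and apply Theorem \ref{main}(iii). Here we use that all maximal orders of $B$ are conjugate and contain units of norm $-1$ (\cite[Chapter 28]{Vo}).
\qed

\

For example, the algebra of discriminant $26$ contains no root of unity of order three or four. It is obtained from $(t,d,N)=(-5/3,26,16)$.

\subsection{Remark}\label{four}
For $t=0$ the condition $4\,|\,N$ cannot be dropped. Take $N=2$ and $d=14$. For even $x$, the equations (\ref{linear}) express invariance under the Fourier transform for the pairing $a_1b_1/2+a_2b_2/28$ on $\ZZ/2\times\ZZ/28$. On the generators $(1,7)$ and $(1,10)$ this pairing is $\diag(1/4,1/14)$. By Poisson summation, $X$ therefore contains the theta-null point of $(\CC/\ZZ[i])^2$, with the product of the polarizations of degree $4$ and $14$.

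The automorphism group of this polarized surface is $\langle i\rangle^2$, which acts faithfully on $T_\Lambda$. The only elements which act as $\pm k$ are $\pm(i,i)$, and these have an isolated fixed point in $\HH_2$. By Proposition \ref{inj}, the point is an isolated point of $X$.

\section{The automorphism of order three}

\subsection{The unitary group}
We now take $t=-1$ and $N=2$, and any $d$ for which $(-3,d)_\QQ$ is a division algebra. Then $M\subset\PP^{2d+1}$ is the threefold of even theta-null values of type $(2,2d)$, and $\PP(W)$ is an eigenspace of a projective transformation of order three. With $\cO=\ZZ[\lambda]$ we have
$$
\Lambda=\cO e_1\oplus\cO e_2,\qquad h:=h_k=\diag(1,-d),\qquad\Lambda^\vee=\tfrac12\cO e_1\oplus\tfrac1{2d}\cO e_2~.
$$
Let $U$ be the unitary group of $h$, and let $\Gamma_p\subset Sp(4,\QQ_p)$ be defined by the conditions (\ref{level}) for $\Lambda\otimes\ZZ_p$.

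\subsection{Lemma}\label{class}
An element of $U(\QQ_p)$ which preserves $\Lambda\otimes\ZZ_p$ and acts trivially on $T_\Lambda\otimes\ZZ_p$ lies in $\Gamma_p$. Moreover, over the finite adeles,
$$
U(\bA_f)\,=\,U(\QQ)\cdot\prod_p\big(U(\QQ_p)\cap\Gamma_p\big)~.
$$

\ts
For such an element $\gamma$, the map $w\mapsto E(\gamma w,w)$ mod $2$ is a homomorphism on $\Lambda^\vee\otimes\ZZ_p$. It is invariant under $k$, and $1+k+k^2=0$, so it is zero.

Let $u\in U(\bA_f)$. By Hilbert's Theorem 90, and since $K$ has class number one, $\det u=\alpha\beta$ with $\alpha\in K$ and $\beta\in\prod\cO_p^*$, both of norm one. Using a cube root of unity we arrange that $\beta\equiv1$ mod $2$. Then $\diag(\beta,1)\in\prod\Gamma_p$. Now apply strong approximation for $SU(h)$ to $\diag(\alpha,1)^{-1}\,u\,\diag(\beta,1)^{-1}$.
\qed

\subsection{Theorem}\label{three}
For $t=-1$ and $N=2$, the linear section $X=M\cap\PP(W)$ is a smooth connected curve, equal to the image of $\HH_k$. Its degree and genus are
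$$
\deg X\,=\,\frac{3+\left(\frac d3\right)}8\,d^2\prod_p\Big(1-\frac1{p^2}\Big),
$$
$$
g(X)\,=\,1+\deg X-\frac{\gcd(2,d)}2\,d\,\prod_p\Big(1-\Big(\frac p3\Big)\frac1p\Big),
$$
where $p$ runs over the odd primes dividing $d$. In particular $X$ is a line only for $d=2$.

\ts
By the proof of Theorem \ref{main}, each component of $X$ is the image of some $\HH_g$, with $g\in k\Gamma_\Lambda$, $g^2+g+1=0$ and $B_g\cong B$. To prove connectedness we show that $g$ and $k$ are conjugate under $\Gamma_\Lambda$. The forms $h_g$ and $h$ have the same signature, and the same determinant up to norms. So they are isometric over $K$, that is, $g=\sigma k\sigma^{-1}$ with $\sigma\in Sp(4,\QQ)$.

Next we find $\gamma_p\in\Gamma_p$ with $g=\gamma_pk\gamma_p^{-1}$. The group $\Gamma_2$ is a pro-$2$ group. So $g$ and $k$ generate Sylow $3$-subgroups of $\Gamma_2\langle k\rangle$, and as they lie in the same coset, $\gamma_2$ exists.

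For odd $p$ we choose $f_2\in\Lambda\otimes\ZZ_p$ with $h_g(f_2,f_2)=-d$. If $p\nmid d$ this is possible because $h_g$ is unimodular of rank two. If $p\,|\,d$, then $g=k$ on $T_\Lambda$ gives $h_g(e_2/d,e_2/d)\equiv-1/d$ mod $\ZZ_p$. So we can take $f_2=ce_2$, with $c\in1+d\ZZ_p$. In both cases $f_2/d$ lies in the dual lattice, so $f_2$ spans an orthogonal summand for $h_g$. Its complement is unimodular, and by the equality of determinants it has a generator $f_1$ with $h_g(f_1,f_1)=1$. The isometry $\gamma_p:e_i\mapsto f_i$ from $h$ to $h_g$ fixes the generator $e_2/d$ of the $\cO_p$-module $T_\Lambda\otimes\ZZ_p$. So it lies in $\Gamma_p$.

Now $(\sigma^{-1}\gamma_p)\in U(\bA_f)$. By Lemma \ref{class} there is a $u\in U(\QQ)$ with $\sigma u\in\Gamma_p$ for all $p$. Thus $\sigma u\in\Gamma_\Lambda$ conjugates $k$ into $g$, and $X$ is connected.

We have $X=\HH_k/\Gamma$, where $\Gamma$ is generated by $\diag(-1,1)$ and its subgroup $\Gamma^1=SU(h)\cap\Gamma_\Lambda$ of index two. As $d>1$, the group $\Gamma$ contains no scalar other than $1$, so it acts faithfully. Let $\fO$ be the order of matrices of the shape (\ref{su}), with $\delta_k=d$ and arbitrary $a,b\in\cO$. Its reduced discriminant is $3d$, and
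$$
\Gamma^1\,=\,\{\,(a,b)\in\fO^1:\quad a\equiv1\ \mbox{mod}\ 2d,\quad b\equiv0\ \mbox{mod}\ 2\,\}~.
$$
Let $C_p\subset\fO_p^1$ be defined by the same congruences. On $\fO_p^1$ we use the quotient, under the reduced norm, of the additive measures of total mass one on $\fO_p$ and $\ZZ_p$. Then
$$
\frac1{2\pi}\,\mbox{area}(\HH_k/\Gamma^1)\,=\,\frac{3d}{12}\,\prod_p\frac{1-p^{-2}}{\vol(C_p)}~.
$$
For a maximal order, with its discriminant in place of $3d$, this is Eichler's formula (\cite[Chapter 39]{Vo}) combined with strong approximation. Passing to a suborder multiplies both the discriminant and the measure by the index.

If $p\,|\,2d$, the congruences define a subgroup of $\fO_p^*$ of measure $|4d|_p^2$, and the norm maps it onto $1+2d\ZZ_p$. So $\vol(C_p)=|8d|_p$. For the other primes $C_p=\fO_p^1$. Counting the solutions of $a\bar a-db\bar b=1$ modulo $p$ gives
$$
\vol(\fO_p^1)=\left\{\begin{array}{ll}1-p^{-2}&p\nmid3d,\\ 1-\left(\frac p3\right)/p\quad&p\,|\,d,\ p\neq3,\end{array}\right.\qquad
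\vol(\fO_3^1)=\left\{\begin{array}{ll}1-\left(\frac d3\right)/3\quad&3\nmid d,\\ 2&3\,|\,d.\end{array}\right.
$$
Substituting, the area of $\HH_k/\Gamma^1$ is $8\pi$ times the stated value of $\deg X$.

The theta-null values are sections, without common zeroes, of a square root of the determinant of the Hodge bundle. On $\HH_k$ this determinant is, as an $SU(h)(\RR)$-bundle, the cotangent bundle. Indeed, the stabilizer of a point acts on $\CC^2$ by a scalar $a$ and rotates the disc by $a^{\pm2}$, and the sign is fixed by positivity. Hence
$$
\deg X\,=\,\frac1{4\pi}\,\mbox{area}(\HH_k/\Gamma)\,=\,\frac1{8\pi}\,\mbox{area}(\HH_k/\Gamma^1),
$$
which proves the formula for the degree. This formula gives $\deg X\geq2d^2/\pi^2$, so $\deg X=1$ only for $d=2$.

It remains to count the elliptic points. A non-trivial element of finite order in $\Gamma$ is an involution congruent to $1$ modulo $2$. So it splits $\Lambda$ into two orthogonal eigenlattices of rank one. It acts trivially on $T_\Lambda$ exactly when the eigenlattice for $-1$ is $\cO v$ with $h(v,v)=\pm1$. Thus all elliptic points have order two, and they correspond to the $\Gamma$-orbits of such lines $\cO v$. These are also the $\Gamma^1$-orbits, since the involution preserves $\cO v$.

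If $3\,|\,d$, the value $-1$ is impossible modulo $3$. If $3\nmid d$ it does occur: the lattice $\diag(-1,d)$ is isometric to $\Lambda$ over $K$ and over each $\cO_p$, hence over $\cO$ by Lemma \ref{class}. For each value which occurs, $\fO^1$ acts simply transitively on the vectors $v$. The stabilizer of $\cO v$ has order six and meets $\Gamma^1$ trivially. So each value contributes $[\fO^1:\Gamma^1]/6$ points, where $[\fO^1:\Gamma^1]=8d\prod_{p|2d}\vol(\fO_p^1)$. In both cases the total number is
$$
e\,=\,2d\,\gcd(2,d)\prod_{p\,|\,d,\ p>2}\Big(1-\Big(\frac p3\Big)\frac1p\Big)~.
$$
The genus follows from the Gauss--Bonnet formula $2g(X)-2+e/2=2\deg X$.
\qed

\subsection{A table}
For the values $d\leq20$ listed in \cite{BG}, Theorem \ref{three} gives the following curves.
$$
\begin{array}{l|ccccccccccc}
d&2&5&6&8&10&11&14&15&17&18&20\\ \hline
\mbox{discriminant of}\ B&6&15&6&6&10&33&6&15&51&6&15\\
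\deg X&1&6&12&16&48&30&48&72&72&108&96\\
g(X)&0&4&7&9&37&25&37&64&64&91&73
\end{array}
$$
The curve for $d=2$ is, up to a change of level structure, the line $\PP^1_{QM}$ of \cite{BG}. For $d=5$ we get a smooth curve of degree six and genus four, so this Shimura curve of discriminant $15$ is canonically embedded. By Theorem \ref{main}(ii), for $d=2,5,8,10,11,17,20$ the curve is defined in its eigenspace by Riemann's quartics alone.

\begin{thebibliography}{FLR}

\bibitem[Ba]{Ba} W. Barth, {\it Abelian surfaces with $(1,2)$-polarization}, Adv. Stud. Pure Math. {\bf 10} (1987), 41--84.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, {\it Complex Abelian Varieties}, second edition, Springer, 2004.

\bibitem[BG]{BG} M. A. Bonfanti, B. van Geemen, {\it Abelian surfaces with an automorphism and quaternionic multiplication}, arXiv:1408.1267.

\bibitem[Br]{Br} H.-J. Brasch, {\it Lifting level $D$-structures of abelian varieties}, Arch. Math. {\bf 60} (1993), 553--562.

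\bibitem[CL]{CL} R. Carls, D. Lubicz, {\it A $p$-adic quasi-quadratic time point counting algorithm}, Int. Math. Res. Not. (2009), 698--735.

\bibitem[DG]{DG} F. Dalla Piazza, B. van Geemen, {\it Siegel modular forms and finite symplectic groups}, arXiv:0804.3769.

\bibitem[El]{El} N. D. Elkies, {\it Shimura curve computations via K3 surfaces of N\'eron--Severi rank at least 19}, Lecture Notes in Comput. Sci. {\bf 5011} (2008), 196--211.

\bibitem[FLR]{FLR} J.-C. Faug\`ere, D. Lubicz, D. Robert, {\it Computing modular correspondences for abelian varieties}, arXiv:0910.4668.

\bibitem[vG]{vG} B. van Geemen, {\it Projective models of Picard modular varieties}, Lecture Notes in Math. {\bf 1515} (1992), 68--99.

\bibitem[GS]{GS} B. van Geemen, M. Sch\"utt, {\it Two moduli spaces of abelian fourfolds with an automorphism of order five}, arXiv:1010.3897.

\bibitem[GR]{GR} J. Gonz\'alez, V. Rotger, {\it Equations of Shimura curves of genus 2}, arXiv:math/0312434.

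\bibitem[GY]{GY} J.-W. Guo, Y. Yang, {\it Equations of hyperelliptic Shimura curves}, arXiv:1510.06193.

\bibitem[HM]{HM} K. Hashimoto, N. Murabayashi, {\it Shimura curves as intersections of Humbert surfaces and defining equations of QM-curves of genus two}, T\^ohoku Math. J. {\bf 47} (1995), 271--296.

\bibitem[Ig]{Ig} J. Igusa, {\it Theta Functions}, Springer, 1972.

\bibitem[LY]{LY} Y.-H. Lin, Y. Yang, {\it Quaternionic loci in Siegel's modular threefold}, arXiv:1807.00466.

\bibitem[Mu]{Mu} D. Mumford, {\it On the equations defining abelian varieties I, II}, Invent. Math. {\bf 1} (1966), 287--354, and {\bf 3} (1967), 75--135.

\bibitem[Ro]{Ro} X. Roulleau, {\it Number of Kummer structures and moduli spaces of generalized Kummer surfaces}, arXiv:2106.05541.

\bibitem[Ru]{Ru} B. Runge, {\it On Siegel modular forms I}, J. Reine Angew. Math. {\bf 436} (1993), 57--85.

\bibitem[Sh]{Sh} G. Shimura, {\it On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. {\bf 78} (1963), 149--192.

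\bibitem[Vo]{Vo} J. Voight, {\it Quaternion Algebras}, Springer, 2021.

\end{thebibliography}

\end{document}
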